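\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\MM}{\mathcal M^g}
\newcommand{\RR}{\mathcal R}
\newcommand{\KK}{\mathcal K}
\newcommand{\bA}{\mathbf A}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\PGl}{PGl}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Av}{Av}
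\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}

\title{On the integral motives of twisted Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the twisted character variety $\MM(\Sl_n)$ has a mixed Tate motive with coefficients in $\Z[1/n]$. Its class among Chow motives with these coefficients is Mereb's $E$-polynomial evaluated at the Lefschetz motive. For $n$ a prime power and $g\ge2$ this identity fails over $\Z$.

For the representation varieties of $\Gl_n$ no prime has to be inverted. For every rank, genus, twist and choice of punctures, their classes in the Grothendieck ring of stacks are given by their $E$-polynomials.

The proofs replace character tables by a reduction of the rank along partial flags and by a geometric form of the uniqueness of Whittaker models.
\end{abstract}

\chapter{Introduction}

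Our goal is to turn Mereb's formula for the $E$-polynomials of the twisted $\Sl_n$-character varieties into an identity of motives, inverting only the primes that divide $n$.

We work over $\C$. Given $n,g\ge1$ and a primitive $n$th root of unity $\zeta_n$, put
\[
\MM(\Sl_n)=\Big\{(A_i,B_i)\in\Sl_n^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=\zeta_n\Big\}/\!/\PGl_n .
\]
Using the character table of $\Sl_n(\F_q)$ and Katz's theorem \cite{HRV}, Mereb \cite{Mer} proved that this variety has polynomial count, with $E$-polynomial
\begin{equation}\label{e:mereb}
E_n(q)=\sum_{\tau,t}\Big(q^{n^2/2}\,\frac{\mathcal H_{\tau'}(q)}{q-1}\Big)^{2g-2}t^{2g-1}C_\tau^t .
\end{equation}
Here $\tau$ runs over types of size $n$ and $t$ over divisors of $n$. The $\mathcal H_\tau$ are normalized hook polynomials and the $C^t_\tau$ are explicit rational numbers.

Much more is now known about the rational cohomology, through the endoscopic decomposition of Maulik and Shen \cite{MS} and Su's recent proof of $P=W$ for reductive groups \cite{Su2}. These results do not determine the motive, and they do not see torsion.

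The work closest to ours is Mellit's \cite{Mel}. He decomposes a vector bundle over a generic $\Gl_n$-character variety into products of tori and affine spaces, provided one puncture has distinct eigenvalues. Su \cite{Su1} refined this decomposition, and de Amorin \cite{dA} extended it to reductive groups and deduced a motivic mirror symmetry. Our varieties have no such puncture. Mellit reaches that case for $\Gl_n$ by a degeneration in cohomology, and Su asks in \cite{Su1} whether this step can be made motivic. In rank two, classes in the Grothendieck ring were studied by Gonz\'alez-Prieto \cite{GP}.

Write $\LL=[\Aff^1]$, and $\Chow(\Lambda)$ for Chow motives with coefficients in $\Lambda$. Our main result is:

\begin{thm}\label{t:main}
For all $n,g\ge1$, the Voevodsky motive of $\MM(\Sl_n)$ with coefficients in $\Z[1/n]$ is mixed Tate, and
\begin{equation}\label{e:main}
[\MM(\Sl_n)]=E_n(\LL)\qquad\text{in }K_0\big(\Chow(\Z[1/n])\big).
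\end{equation}
The same holds for $\MM(\Gl_n)$, with the polynomial of \cite{HRV}.
\end{thm}

\begin{rem}
The Hodge realization of \eqref{e:main} is \eqref{e:mereb}. We do not recompute the polynomial $E_n$. What we prove is that it accounts for the whole class.
\end{rem}

For a field $k$, let $P_k(u;X)$ be the additive invariant of varieties that equals $\sum_i\dim H^i(X,k)u^i$ for smooth projective $X$.

\begin{cor}\label{c:main}
For every prime $\ell\nmid n$ we have $P_{\F_\ell}(u;\MM(\Sl_n))=E_n(u^2)$. The $\Z[1/n]$-module $\CH^*(\MM(\Sl_n))[1/n]$ is finitely generated, and the cycle map identifies $\CH^i(\MM(\Sl_n))_\Q$ with $W_{2i}H^{2i}(\MM(\Sl_n),\Q)$.
\end{cor}

The second result allows any twist and any punctures. Fix $g,h\ge0$, a scalar $z\in\C^\times$ and conjugacy classes $\mathcal C_1,\dots,\mathcal C_h\subset\Gl_n$. For $H=\Gl_n$ or $\Sl_n$ put
\[
\RR(H)=\Big\{(A_i,B_i,M_j)\in H^{2g}\times\prod_j\mathcal C_j\ \Big|\ \prod_i[A_i,B_i]\prod_jM_j=z\Big\}.
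\]
Let $\bA=\Z[\LL^{\pm1},(\LL^i-1)^{-1}:i\ge1]$, and let $\KK=K_0(\mathrm{Var}_\C)\otimes_{\Z[\LL]}\bA$ be the Grothendieck ring of stacks. No prime number is inverted in $\KK$.

\begin{thm}\label{t:groth}
With no genericity or semisimplicity assumption:
\begin{enumerate}
\item $[\RR(\Gl_n)]=E(\LL;\RR(\Gl_n))$ in $\KK$. The same holds for the subvariety $\{d=1\}$ and the cyclic covers $\{t^m=d\}$, where $d$ is any Laurent monomial in the $\det A_i$ and $\det B_i$.
\item $[\RR(\Sl_n)]=E(\LL;\RR(\Sl_n))$ in $K_0(\Chow(\Z[1/n]))\otimes_{\Z[\LL]}\bA$.
\end{enumerate}
\end{thm}

So the point counts of representation varieties in \cite{HRV,HLRV} hold in $\KK$. For instance:

\begin{cor}\label{c:hrv}
For $g\ge1$ define $V_n$ by $\sum_nV_n(q)T^n=\operatorname{Log}\sum_\lambda\mathcal H_\lambda(q)^{2g-2}T^{|\lambda|}$, where $\operatorname{Log}$ is the plethystic logarithm. If $h=0$ and $z=\zeta_n$, then
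\[
[\RR(\Gl_n)]/[\Gl_n]=\LL^{(g-1)n^2}(\LL-1)V_n(\LL)\qquad\text{in }\KK .
\]
\end{cor}

One would like \eqref{e:main} to hold in the Grothendieck ring of varieties itself. This is false.

\begin{prop}\label{p:sharp}
Let $n>1$ be a power of a prime $p$ and let $g\ge2$. Then $P_{\F_p}(u;\MM(\Sl_n))\ne E_n(u^2)$. Hence \eqref{e:main} fails in $K_0(\Chow(\Z))$ and in $\KK$.
\end{prop}

\begin{rem}
In particular, a polynomial formula for the class of the quotient $\MM(\Sl_2)$ can only hold in a ring coarser than $\KK$. We leave two questions open. We do not know whether the primes dividing $n$ must be inverted in Theorem \ref{t:main} when $n$ is not a prime power. Nor do we know whether Theorem \ref{t:groth}(2) holds in $\KK$ for all $n$.
\end{rem}

Several ideas come from elsewhere. Sections \ref{s:first} and \ref{s:second} extend Mellit's method from full flags to partial flags. The splitting in Section \ref{s:third} is the usual intersection form criterion; see \cite{JMW}. Lemma \ref{l:torsor} is a relative form of an argument of Totaro \cite{To}. Lemmas \ref{l:gamma} and \ref{l:handle} are geometric forms of the mirabolic filtration \cite{BZ} and of the Gelfand--Graev multiplicity one theorem \cite[\S14]{St}. Motivic Fourier transforms were used for quiver varieties by Wyss \cite{Wy}. The obstruction behind Proposition \ref{p:sharp} is of a known kind \cite{AM,Ek,CRS}, and we include it to mark the limits of Theorem \ref{t:main}.

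Chapter \ref{ch:prelim} sets up the language, and Chapter \ref{ch:two} illustrates the method for $n=2$. Chapter \ref{ch:motive} carries out four reductions and proves the theorems. Chapter \ref{ch:shop} supplies the postponed lemmas and the proof of Proposition \ref{p:sharp}.

\chapter{Preliminaries}\label{ch:prelim}

Varieties are reduced and quasi-projective, and fibre products carry their reduced structure.

\section{Building Varieties}

\begin{defn}
A connected linear algebraic group is \emph{good} if its quotient by the unipotent radical is a (possibly empty) product of general linear groups.
\end{defn}

Unipotent groups, tori and the stabilizer of a nonzero vector in $\Gl_r$ are good. So are unit groups of finite dimensional algebras. These include centralizers in $\Gl_r$, intersections of parabolic subgroups, and the stabilizer of a linear map in $\Gl_a\times\Gl_b$. A torsor under a good group is Zariski locally trivial, and the class of a good group is a unit of $\bA$.

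\begin{defn}
Let $\mathcal S$ be a collection of varieties over a base $S$. The varieties \emph{built from} $\mathcal S$ form the smallest class of $S$-varieties that contains $\mathcal S$ and $\varnothing$, is closed under isomorphism, and satisfies:
\begin{itemize}
\item if a closed subvariety $Z\subset X$ and $X\setminus Z$ belong to it, so does $X$;
\item if $X'\to X$ is a torsor under a good group, then $X'$ belongs to it if and only if $X$ does.
\end{itemize}
We write $X\sim X'$ when $X$ and $X'$ are joined by a chain of such torsors over $S$.
\end{defn}

\begin{rem}\label{r:local}
Both notions are preserved by base change, by composition with a map $S\to S'$, and by products with a fixed variety. This lets us modify one part of an equation and leave the rest untouched.
\end{rem}

\section{Varieties over $\Gl_n$}

Let $G=\Gl_n$. For $G$-valued maps $\pi:X\to G$ and $\pi':X'\to G$, write $XX'$ for $X\times X'$ with the map $\pi\pi'$. Write $\Av(X)$ for $G\times X$ with the map $(y,x)\mapsto y\pi(x)y^{-1}$.

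For a unipotent subgroup $V$, let $e_V$ be the inclusion $V\to G$. Thus each $e_V$ in a formula is an element of $V$ that appears nowhere else. An adjacent factor with values in $V$ can be absorbed into $e_V$, and a factor normalizing $V$ can be moved past it. We have
\begin{equation}\label{e:VV}
e_Ve_{V'}\sim e_{VV'}\qquad\text{whenever $VV'$ is a group,}
\end{equation}
since multiplication is a torsor under $V\cap V'$. In particular $e_Ve_V\sim e_V$.

\begin{lem}[Sliding]\label{l:slide}
Let a variable $x\in\Gl_r$ occur once with each exponent, and let $V\subset\Gl_r$ be unipotent. If $e_V$ stands immediately to the left of one occurrence, then up to $\sim$ we may insert $e_V$ immediately to the right of the other. The same holds with left and right exchanged. The function $\det x$ is preserved.
\end{lem}
\begin{proof}
The substitution $x=u'\tilde x$ turns $(ux,\,x^{-1}u')$ into $(uu'\tilde x,\,\tilde x^{-1})$. After renaming $uu'$, the parameter $u'\in V$ is free. The other cases are symmetric.
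\end{proof}

A composition $\mu$ of $n$ cuts $\{1,\dots,n\}$ into intervals, its \emph{blocks}. Let $P_\mu=L_\mu U_\mu$ be the block upper triangular group with its Levi decomposition, and put $e_\mu=e_{U_\mu}$. By \eqref{e:VV}, $e_\mu e_\nu\sim e_\lambda$, where $\lambda$ has the cuts of both $\mu$ and $\nu$.

A \emph{block permutation} from $\nu$ to $\mu$ is a permutation matrix $w$ that translates each block of $\nu$ onto a block of $\mu$. Its length $l(w)$ is the number of pairs of blocks whose order it reverses.

\begin{lem}\label{l:bruhat}
\begin{enumerate}
\item Let $v$ be the shortest permutation in a double coset of $P_\mu\backslash G/P_\nu$. There are refinements $\mu'$ of $\mu$ and $\nu'$ of $\nu$ such that $v$ is a block permutation from $\nu'$ to $\mu'$ and $e_\mu ve_\nu\sim e_{\mu'}ve_{\nu'}$.
\item Let $w$ and $w'$ be block permutations from $\nu$ to $\mu$ and from $\lambda$ to $\nu$. If $l(ww')=l(w)+l(w')$, then $e_\mu we_\nu w'e_\lambda\sim e_\mu ww'e_\lambda$.
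\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $m_{ij}$ be the number of indices that $v$ sends from the $j$th block of $\nu$ to the $i$th block of $\mu$. List the nonzero $m_{ij}$ by rows to get $\mu'$ and by columns to get $\nu'$. Then $U_{\mu'}=U_\mu(L_\mu\cap vU_\nu v^{-1})$, and symmetrically for $\nu'$. Apply \eqref{e:VV}.

(2) No pair of blocks is reversed twice, so
$U_\nu=(U_\nu\cap w^{-1}U_\mu w)(U_\nu\cap w'U_\lambda w'^{-1})$.
The first factor is absorbed on the left and the second on the right.
\end{proof}

\section{Equations}

Fix a subgroup $\Theta\subset\C^\times$ containing $-1$.

\begin{defn}
A \emph{letter} of rank $n$ is one of the following:
\begin{itemize}
\item $e_\mu x^{\pm1}e_\mu$, where $x\in\Gl_r$ is a variable placed in a block of $\mu$ of size $r$, with the identity in the other blocks. We call $r$ the rank of $x$, and this block the \emph{interval} of the occurrence.
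\item $e_\mu wt\,e_\nu$, where $w$ is a block permutation from $\nu$ to $\mu$ and $t$ acts on each block of $\nu$ by a scalar from $\Theta$. We call $wt$ a \emph{constant}.
\end{itemize}
An \emph{equation} of rank $n$ and twist $z\in\C^\times$ says that a product of letters equals the scalar $z$. Each variable must either occur exactly once with each exponent, or be \emph{idle}, meaning that it does not occur. The equation is \emph{proper} if some composition in it differs from $(n)$.
\end{defn}

The variety of an equation consists of all values of the variables and of the unipotent parameters that solve it. As $z$ is central, the product may be read cyclically. A map from this variety to a torus $S=\Gm^s$ is \emph{monomial} if each coordinate is a constant times a Laurent monomial in the determinants of the variables. We use the same word for products of such varieties, and for tori, which we regard as made of idle variables of rank one.

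The \emph{closed} equations are those defining
\[
\RR^g_n(z)=\Big\{(a_i,b_i)\in\Gl_n^{2g}\ \Big|\ \prod_{i=1}^g[a_i,b_i]=z\Big\}.
\]

\section{Motives}\label{s:motives}

Let $\Lambda$ be a subring of $\Q$. We use the categories $\DM(S,\Lambda)$ of Cisinski and D\'eglise \cite{CD}. They have the six operations, and satisfy base change, localization, homotopy invariance, purity for smooth pairs and the projective bundle formula. Over a point they give Voevodsky's category.

For $d:X\to S$ put $M_S(X)=d_!\Lambda$. Over a point this is the dual of Voevodsky's $M^c(X)$. A \emph{thick} subcategory will mean a triangulated subcategory closed under direct summands and Tate twists. A motive is \emph{mixed Tate} if it lies in the thick subcategory generated by $\Lambda$. This property is preserved by duality, so for smooth $X$ it does not matter whether one uses compact supports.

Write $\KK(S)=K_0(\mathrm{Var}/S)\otimes_{\Z[\LL]}\bA$.

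\begin{lem}\label{l:torsor}
If $X$ is built from $S$-varieties $X_i$, then $M_S(X)$ lies in the thick subcategory generated by the $M_S(X_i)$, and $[X]$ lies in the $\bA$-span of the $[X_i]$ in $\KK(S)$.
\end{lem}
\begin{proof}
The second claim follows from the properties of good groups. For the first, by localization, it suffices to show that $\pi_!\Lambda$ and $\Lambda$ generate the same thick subcategory of $\DM(X,\Lambda)$ when $\pi:X'\to X$ is a torsor under a good group.

Dividing by a Borel subgroup, we write $\pi$ as a tower of $\mathbb G_a$-torsors, $\Gm$-torsors and projective bundles. Only $\Gm$-torsors need an argument. There $\pi_!\Lambda$ is a shift of the cone of $c_1:\Lambda(-1)[-2]\to\Lambda$. The cone of $c_1^m$ is an iterated extension of twists and shifts of the cone of $c_1$. The torsor is trivial on a finite open cover, so $c_1^m=0$ for large $m$. Then $\Lambda$ is a summand of the cone of $c_1^m$.
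\end{proof}

We also need the weight complex \cite{GS,Bo}. This is an exact functor from geometric motives to $K^b(\Chow(\Lambda))$. The Euler characteristic of its value on $M^c(X)$ defines a ring homomorphism $K_0(\mathrm{Var}_\C)\to K_0(\Chow(\Lambda))$. If $X$ is smooth, with a smooth compactification $\overline X$ whose boundary $\bigcup D_i$ has simple normal crossings, the weight complex of $M^c(X)$ is
\begin{equation}\label{e:weight}
\cdots\to\bigoplus_{i<j}M(D_i\cap D_j)\to\bigoplus_iM(D_i)\to M(\overline X).
\end{equation}

\begin{lem}\label{l:class}
If $M^c(X)$ is mixed Tate, its weight complex is homotopy equivalent to a bounded complex of finite sums of motives $\LL^i$. Moreover $[X]=E(\LL;X)$ in $K_0(\Chow(\Lambda))$.
\end{lem}
\begin{proof}
Finite sums of the $\LL^i$ form a category equivalent to that of graded free $\Lambda$-modules of finite rank. As $\Lambda$ is a principal ideal domain, its bounded homotopy category is idempotent complete, hence thick in $K^b(\Chow(\Lambda))$. This gives the first claim. So $[X]$ is a Laurent polynomial in $\LL$, which its Hodge numbers identify.
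\end{proof}

\chapter{The Case $n=2$}\label{ch:two}

This chapter is only an illustration, and the proofs do not depend on it.

For $n=2$ a proper equation contains $e_{(1,1)}$. Sliding spreads this factor through the equation, and the Bruhat decomposition then leaves only diagonal variables. So proper equations are built from tori. The difficulty is the closed equation, and we have two ways around it.

The first uses the resolution $T^*\PP^1$ of the unipotent cone. Its exceptional curve has self-intersection $-2$. Once $2$ is inverted, the motive of the closed equation becomes a summand of that of a proper one. This leads to Theorem \ref{t:main}.

The second is easiest to see in the group algebra of $G=\Gl_2(\F_q)$. Let $N=U_{(1,1)}$, let $\theta$ be a nontrivial character of $N$, and put
\[
F=\sum_{x,y\in G}[x,y],\qquad \Pi=\sum_{y\in G,\,u\in N}yuy^{-1},\qquad
\Gamma=\sum_{y\in G,\,u\in N}\theta(u)\,yuy^{-1}.
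\]
Consider an irreducible representation of degree $\delta$. Let $m_0$ be the multiplicity of the trivial character of $N$ in it, and $m_1$ that of each nontrivial one. Then $F$, $\Pi$ and $\Gamma$ act by $(|G|/\delta)^2$, $q|G|m_0/\delta$ and $q|G|m_1/\delta$. Since $\delta=m_0+(q-1)m_1$ and $m_1\le1$, we get
\[
(q-1)\Gamma+\Pi=q|G|\cdot1,\qquad q^2F\Gamma=\Gamma^3 .
\]
The first identity inserts or deletes $\Gamma$ at the cost of proper equations. The second removes a handle. Neither mentions characters, and both can be proved by cutting and pasting. This leads to Theorem \ref{t:groth}.

\chapter{Motive of $\MM(\Sl_n)$}\label{ch:motive}

The argument has four steps.
\begin{enumerate}
\item Bring a proper equation to the form of a braid with variables on its strands.
\item Untangle the braid, obtaining closed equations of smaller rank.
\item For motives, split a closed equation off a proper one.
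\item For classes in $\KK$, lower the genus of a closed equation.
\end{enumerate}
The first two steps prove the following.

\begin{prop}\label{p:rank}
Let $X$ be the variety of a proper equation of rank $n$ and twist $z$, with a monomial map to a torus $S$. Then $X$ is built over $S$ from varieties
\[
\Gm^a\times\prod_j\RR^{g_j}_{r_j}(\epsilon_jz^{k_j}),\qquad
\epsilon_j\in\Theta,\quad r_j<n,\quad k_j\ge1,\quad\sum_jk_jr_j=n,
\]
each with a monomial map to $S$.
\end{prop}

Every substitution below expresses the old determinants as constants times monomials in the new ones. So the map to $S$ stays monomial throughout.

\section{First Reduction: From Equations to Braids}\label{s:first}

Merging adjacent factors $e_\mu$, we write the equation cyclically as
\begin{equation}\label{e:cyc}
e_{\mu_0}\,\gamma_1\,e_{\mu_1}\,\gamma_2\cdots\gamma_s\,e_{\mu_s}=z,\qquad\mu_s=\mu_0,
\end{equation}
where each $\gamma_i$ is a constant or an occurrence of a variable. Up to $\sim$, cuts can be copied in three ways:
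\begin{itemize}
\item across a constant, following its block permutation;
\item across an occurrence of a variable, if the cut is outside its interval;
\item from inside the interval on one side of $x$ to inside the interval on the opposite side of $x^{-1}$, and conversely.
\end{itemize}
The first two follow from \eqref{e:VV}, and the third is Lemma \ref{l:slide}. We copy cuts until no new ones appear, and call the result \emph{saturated}.

In a saturated equation, a constant $\gamma_i$ maps the blocks of $\mu_i$ onto those of $\mu_{i-1}$. If $\gamma_i$ is a variable, its interval is a union of blocks of both $\mu_{i-1}$ and $\mu_i$, and the two compositions agree outside it.

An occurring variable $x$ of rank $r$ has two \emph{ends}. Its head is the left side of $x$ together with the right side of $x^{-1}$. Its tail consists of the other two sides. By saturation each end carries a single composition of $r$. Call the end \emph{whole} if this composition is $(r)$, and \emph{cut} otherwise.

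We want all ends to be whole. If some are not, choose $x$ of largest rank $r$ among the variables with a cut end.

\medskip\noindent\emph{Case 1: both ends of $x$ are cut,} with compositions $\kappa$ at the head and $\kappa'$ at the tail. Stratify by the double coset $P_\kappa vP_{\kappa'}\subset\Gl_r$ containing $x$, with $v$ shortest. The map $P_\kappa\times P_{\kappa'}\to P_\kappa vP_{\kappa'}$ is a torsor under a good group. So we may substitute
\[
x=u\,m\,v\,m'\,u',\qquad u\in U_\kappa,\quad m\in L_\kappa,\quad m'\in L_{\kappa'},\quad u'\in U_{\kappa'} .
\]
At both occurrences, $u$ and $u'$ are absorbed by the neighbouring $e_{\mu_i}$. The blocks of $m$ and $m'$ are new variables of rank less than $r$, each occurring once with each exponent. By Lemma \ref{l:bruhat}(1), $v$ and $v^{-1}$ become constants. We have replaced $x$ by variables of smaller rank.

\medskip\noindent\emph{Case 2: one end of $x$ is whole.} Take any whole end of rank $r$. It contains the right side of exactly one occurrence, where the interval is a single block. Follow this block to the right around \eqref{e:cyc}. It passes through constants, and through variables whose intervals are disjoint from it, and it remains a block.

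Since indices are transported bijectively, the block eventually enters the interval of some occurrence. It fills that interval, because otherwise a variable of rank greater than $r$ would have a cut end. So it arrives at a whole end of rank $r$. Each end contains exactly one left side and the path can be retraced, so this defines a permutation of the whole ends of rank $r$.

Consider the cycle of this permutation through the whole end of $x$. Let $\eta\in\Gl_r$ multiply a variable by $\eta$ on the left if its head is in the cycle, and by $\eta^{-1}$ on the right if its tail is in the cycle. In \eqref{e:cyc}, each factor $\eta^{-1}$ travels along its block, normalizes the groups $U_{\mu_i}$ that it passes, and cancels the next factor $\eta$. Conjugating the unipotent parameters accordingly, we get an action of $\Gl_r$ on the variety.

The cut end of $x$ is not in the cycle, so $\Gl_r$ acts on $x$ by translation on one side. Hence the variety is isomorphic to $\Gl_r\times\{x=1\}$. We have deleted $x$ from the equation at the cost of an idle variable.

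\medskip
After either step we saturate again. Each step removes an occurring variable and introduces only occurring variables of smaller rank, so the process stops. At that point all ends are whole, and all the $\mu_i$ have the same number $b$ of blocks. No cut was ever removed, so $b$ is at least the number of blocks of any composition in the original equation. In particular $b\ge2$.

\section{Second Reduction: From Braids to Surfaces}\label{s:second}

When all ends are whole, variables and scalars can be moved to the left along their blocks. The equation becomes
\begin{equation}\label{e:braid}
Y\,e_{\mu_0}w_1e_{\mu_1}\cdots w_se_{\mu_s}=z .
\end{equation}
Here the $w_i$ are block permutations, and each block $Y_j$ of $Y\in L_{\mu_0}$ is a word in variables times a scalar from $\Theta$. We use descending induction on $b$, and for fixed $b$ induction on $\sum l(w_i)$. By Lemma \ref{l:bruhat}(2) we may assume that each $w_i$ exchanges two adjacent blocks.

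\subsection{Unreduced braids}

Suppose $l(w_1\cdots w_s)<s$. By the exchange property in the symmetric group $S_b$ and Lemma \ref{l:bruhat}(2), we can rewrite the product, without changing $s$, so that it contains
\[
e_\mu\,w\,e_{\mu'}\,w^{-1}e_\mu\ \sim\ e_\mu\,e_V\,e_\mu .
\]
Here $w$ exchanges adjacent blocks $I<J$ of $\mu$, and $V=1+\operatorname{Hom}(\C^I,\C^J)$ lies below the diagonal.

Stratify $V$ by the rank $r$ of the linear map. Each stratum is an $L_\mu$-orbit with good stabilizer. So we may replace $e_V$ by $m\,v_r\,m^{-1}$, where the blocks of $m\in L_\mu$ are new variables. We take $v_r$ to map the last $r$ coordinates of $I$ identically to the first $r$ coordinates of $J$. On these $2r$ coordinates,
\[
v_r=\begin{pmatrix}1&0\\1&1\end{pmatrix}
=\begin{pmatrix}1&1\\0&1\end{pmatrix}\sigma_r\begin{pmatrix}1&1\\0&1\end{pmatrix},
\qquad\sigma_r=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
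\]
The outer factors lie in $U_\mu$, so our segment becomes $m\,e_\mu\sigma_re_\mu\,m^{-1}$.

If $r=0$ or $r=|I|=|J|$, we get an equation \eqref{e:braid} with the same $b$ and smaller total length. Otherwise, note that $\sigma_r$ is, up to signs, the shortest permutation in its double coset. By Lemma \ref{l:bruhat}(1) it becomes a constant once $I$ and $J$ are cut into pieces of sizes $|I|-r,\ r,\ r,\ |J|-r$. At least three of these sizes are nonzero. So the First Reduction returns equations with more than $b$ blocks. In both cases the induction applies.

\subsection{Reduced braids}

Suppose $w=w_1\cdots w_s$ has length $s$. By Lemma \ref{l:bruhat}(2) the equation becomes $Ye_\mu we_\mu=z$, with $\mu=\mu_0$. It has no solutions unless $w\in P_\mu$, that is, $w=1$. In that case it is equivalent to the $b$ equations $Y_j=z$, all of rank less than $n$.

Move the scalars to the right hand sides. If a variable occurs in two different equations, write them cyclically as $xW_1=z_1$ and $x^{-1}W_2=z_2$. Eliminating $x$ leaves $W_1W_2=z_1z_2$. Repeating this, we reach equations in disjoint sets of variables. One that came from $k$ blocks of size $r$ has the form $W=\epsilon z^k$ in $\Gl_r$, with $\epsilon\in\Theta$.

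Each variable of $W$ occurs once with each exponent. By the classification of closed oriented surfaces, an automorphism of the free group carries $W$ to a conjugate of a product of commutators of distinct generators. So this equation defines some $\RR_r^{g'}(\epsilon z^k)$ times idle variables. Finally, by the Bruhat decomposition, an idle variable is built from tori on which its determinant is monomial. This proves Proposition \ref{p:rank}. \qed

\section{Third Reduction: Adding a Puncture}\label{s:third}

In this section $\Lambda=\Z[1/n]$ and $\Theta=\{\pm1\}$. For a torus $S$, let $\mathcal T(S)\subset\DM(S,\Lambda)$ be the thick subcategory generated by the $M_S(T)$, for $T$ a torus with a monomial map to $S$. By the K\"unneth formula it is closed under convolution along the multiplication of $S$.

\begin{prop}\label{p:tate}
Let $k,r\ge1$ with $kr\le n$, and let $z=\pm\zeta_n^k$. For every $g\ge0$ and every monomial map $\RR^g_r(z)\to S$, we have $M_S(\RR^g_r(z))\in\mathcal T(S)$.
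\end{prop}
\begin{proof}
We use induction on $r$ and may assume that the variety is nonempty. For $r=1$ it is a torus, so let $r>1$. Taking determinants gives $z^r=1$, so $n$ divides $2kr$. Thus $kr$ is $n$ or $n/2$. In both cases $r$ divides $n$, and is invertible in $\Lambda$.

Put $G=\Gl_r$, $c=r-1$ and $\mu=(1,c)$. Consider the proper map
\[
\pi:G\times^{P_\mu}U_\mu\cong T^*\PP^c\longrightarrow G,\qquad(y,u)\mapsto yuy^{-1}.
\]
Let $j$ be the inclusion of the zero section and $i$ that of $1\in G$. The unit, the Gysin map, restriction and the trace of $\PP^c$ give maps
\[
i_*\Lambda(-c)[-2c]\to\pi_*j_*\Lambda(-c)[-2c]\to\pi_*\Lambda\to\pi_*j_*\Lambda\to i_*\Lambda(-c)[-2c].
\]
Their composite is the degree of the top Chern class of $T^*\PP^c$, which is $\pm r$. So $i_*\Lambda(-c)[-2c]$ is a direct summand of $\pi_*\Lambda$.

Pull this back along the map $G^{2g}\to G$ given by $z\big(\prod[a_i,b_i]\big)^{-1}$, and push forward with compact supports to $S$. By base change and Lemma \ref{l:torsor}, $M_S(\RR_r^g(z))$ lies in the thick subcategory generated by $M_S(X)$, where $X$ is the variety of the proper equation
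\[
\prod_i[a_i,b_i]\cdot y\,e_\mu\,y^{-1}=z .
\]
By Proposition \ref{p:rank}, $X$ is built from products of tori and varieties $\RR^{g'}_{r'}(\pm\zeta_n^{kk'})$ with $r'<r$, $k'\ge1$ and $kk'r'\le kr\le n$. The induction hypothesis applies to each factor.
\end{proof}

\section{Fourth Reduction: Removing a Handle}\label{s:fourth}

Direct summands are not available in $\KK$, so we use exponential sums instead. Now $\Theta=\C^\times$.

Let $\KK^{\exp}(S)$ be defined like $\KK(S)$, but from $S$-varieties $X$ equipped with a \emph{potential} $f:X\to\Aff^1$. Besides the scissor relations we impose $[Y\times\Aff^1,\mathrm{pr}_2]=0$ for every $S$-variety $Y$. Potentials add in products. The map $\KK(S)\to\KK^{\exp}(S)$ given by $f=0$ is injective, since $[X,f]\mapsto[f^{-1}(0)]-[f^{-1}(1)]$ is a left inverse.

\begin{rem}\label{r:null}
Suppose $\mathbb G_a$ acts on $X$ over $S$ with $f(s\cdot x)=f(x)+s$. Then $X\cong f^{-1}(0)\times\Aff^1$, so $[X,f]=0$.
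\end{rem}

Let $G=\Gl_n$, let $N$ be its upper unitriangular subgroup, and put $\psi(u)=\sum_iu_{i,i+1}$. In the $\bA$-algebra $\KK^{\exp}(G)$, define
\[
\omega=[N,\psi],\qquad\Gamma=\Av(\omega),\qquad F=\big[G^2\ni(x,y)\mapsto[x,y]\big].
\]
The next three lemmas are proved in Chapter \ref{ch:shop}.

\begin{lem}\label{l:gamma}
$\Gamma=c\cdot1+\sum_{\mu\ne(n)}c_\mu\Av(e_\mu)$ for some $c\in\bA^\times$ and $c_\mu\in\bA$.
\end{lem}

\begin{lem}\label{l:handle}
$F\Gamma=c'\,\Gamma^3$ for some $c'\in\bA^\times$.
\end{lem}

Let $\mathcal E\subset\KK(\Gm)$ be the $\bA$-span of tori with monomial maps. It is closed under convolution.

\begin{lem}\label{l:torus}
The class of $\RR^1_n(z)$, mapped to $\Gm$ by a constant times a power of $\det a_1$, lies in $\mathcal E$.
\end{lem}

\begin{prop}\label{p:class}
The class of every proper or closed equation, with a monomial map $d$ to $\Gm$, lies in $\mathcal E$.
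\end{prop}
\begin{proof}
We use induction on the rank $n$, the case $n=1$ being clear. Proposition \ref{p:rank} takes care of the proper equations of rank $n$. For $\RR^g_n(z)$ we use a second induction on $g$, the case $g=0$ being clear.

The automorphisms of the free group that fix $\prod[a_i,b_i]$ surject onto $\mathrm{Sp}_{2g}(\Z)$, which is transitive on primitive vectors. So we may assume that $d$ is a constant times a power of $\det a_1$. Lemma \ref{l:torus} then settles $g=1$.

Let $g\ge2$. Define an $\bA$-linear map $\Phi:\KK^{\exp}(G)\to\KK^{\exp}(\Gm)$ by sending $(\pi:X\to G,\,f)$ to
\[
\Big\{\big((a_i,b_i)_{i<g},x\big)\ \Big|\ \prod_{i<g}[a_i,b_i]\cdot\pi(x)=z\Big\},
\]
with map $d$ and potential $f$. Then $\Phi(F)=[\RR^g_n(z)]$ and $\Phi(1)=[\RR_n^{g-1}(z)]$.

Expand $\Gamma$ by Lemma \ref{l:gamma}. Every term containing some $\Av(e_\mu)$ gives a proper equation. So modulo $\mathcal E$, Lemma \ref{l:handle} gives
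\[
c\,\Phi(F)\equiv\Phi(F\Gamma)=c'\,\Phi(\Gamma^3)\equiv c'c^3\,\Phi(1)\equiv0 .
\]
Since $c$ is a unit, $\Phi(F)\in\mathcal E$.
\end{proof}

\section{Proof of Main Statements}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\Lambda=\Z[1/n]$, $z=\zeta_n$ and no punctures. Apply Proposition \ref{p:tate} with $r=n$, $k=1$ and the map
\[
(\det A_i,\det B_i)_i:\RR(\Gl_n)\to\Gm^{2g}.
\]
Its fibre over $1$ is $\RR=\RR(\Sl_n)$. A fibre of a monomial map from a torus is a finite disjoint union of tori. By base change, $M^c(\RR)$ is mixed Tate.

Every point of $\RR$ is an irreducible tuple, so $\RR\to\MM(\Sl_n)$ is a $\PGl_n$-torsor \cite[\S2.2]{HRV}. Let $Q\subset\PGl_n$ be the stabilizer of a point of $\PP^{n-1}$. It is an extension of $\Gl_{n-1}$ by a vector group, hence good. By Lemma \ref{l:torsor}, $M^c(\RR/Q)$ is mixed Tate.

The map $\rho:\RR/Q\to\MM(\Sl_n)$ is smooth and proper with fibres $\PP^{n-1}$. Let $c_{n-1}$ be the top Chern class of its relative tangent bundle. The composite
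\[
\Lambda\to\rho_*\Lambda\xrightarrow{\ c_{n-1}\ }\rho_*\Lambda(n-1)[2n-2]\to\Lambda
\]
is multiplication by $\chi(\PP^{n-1})=n$. So $M^c(\MM(\Sl_n))$ is a summand of $M^c(\RR/Q)$, and is mixed Tate. Lemma \ref{l:class} and \eqref{e:mereb} give \eqref{e:main}. For $\Gl_n$, take $S$ to be a point and argue in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:groth}]
(1) By Lemma \ref{l:conj} below, $[\RR(\Gl_n)]\in\KK(\Gm)$, taken with the map $d$, is an $\bA$-linear combination of classes of equations
\[
\prod_i[a_i,b_i]\prod_jy_j\,t_je_{\mu_j}\,y_j^{-1}=z,\qquad t_j\text{ central in }L_{\mu_j}.
\]
Each of these is proper, or is closed with idle variables. So the class lies in $\mathcal E$.

Pull back along $\{1\}\to\Gm$ or along $t\mapsto t^m$, and then forget the base. The generators of $\mathcal E$ become disjoint unions of tori. So each variety $X$ in the statement has class $R(\LL)$ for some $R\in\bA$. The $E$-polynomial extends to a ring homomorphism $\KK\to\Q(x,y)$, so $R(xy)=E(x,y;X)$. This proves (1).

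(2) Multiplying the $A_i$ and $B_i$ by scalars gives a Galois cover
\[
\widetilde\RR=\RR(\Sl_n)\times\Gm^{2g}\to\RR(\Gl_n)
\]
with group $\Delta=\boldsymbol\mu_n^{2g}$. It extracts $n$th roots of the $2g$ determinants.

For a cyclic group $C$ of characters of $\Delta$, let $\varepsilon_C$ be the sum of the idempotents attached to the generators of $C$. The $\varepsilon_C$ lie in $\Z[1/n][\Delta]$, are orthogonal, and add up to $1$. With coefficients in $\Z[1/n]$, transfer gives
\[
M^c(\widetilde\RR/C^\perp)\cong\bigoplus_{C'\subseteq C}\varepsilon_{C'}M^c(\widetilde\RR).
\]
The quotient $\widetilde\RR/C^\perp$ is a cover $\{t^{|C|}=d\}$ as in (1). By induction on $|C|$, the class of each $\varepsilon_CM^c(\widetilde\RR)$ lies in the image of $\bA$. So does their sum $(\LL-1)^{2g}[\RR(\Sl_n)]$. We conclude as in (1).
\end{proof}

\section{Corollaries}

\begin{proof}[Proof of Corollary \ref{c:main}]
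For $\ell\nmid n$, cohomology with coefficients in $\F_\ell$ is defined on $\Chow(\Z[1/n])$. So the first claim follows from \eqref{e:main}.

Now apply Chow groups and rational homology to the complex \eqref{e:weight}. The homology at the last term is $\CH_*(\MM(\Sl_n))[1/n]$ in the first case. In the second it is the lowest weight part of Borel--Moore homology, which Poincar\'e duality identifies with $\bigoplus_jW_jH^j$. By Lemma \ref{l:class}, we may replace the complex by a complex of finite sums of motives $\LL^i$. For these, the Chow groups are finitely generated and the rational cycle map is an isomorphism.
\end{proof}

Corollary \ref{c:hrv} follows from Theorem \ref{t:groth}(1) and the count in \cite[\S3.5]{HRV}, which gives $E(q;\RR(\Gl_n))=|\PGl_n(\F_q)|\,q^{(g-1)n^2}(q-1)^2V_n(q)$.

\chapter{The Workshop}\label{ch:shop}

Here $G=\Gl_n$, and $\approx$ means equality up to a unit of $\bA$.

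\section{The Expansion}

\begin{proof}[Proof of Lemma \ref{l:gamma}]
We use induction on $n$, writing $\Gamma_n$ for $\Gamma$ in rank $n$. For $1\le j\le n$ put
\[
N_j=U_{(j,1,\dots,1)},\qquad\psi_j(u)=\sum_{i\ge j}u_{i,i+1},\qquad\omega_j=[N_j,\psi_j].
\]
Then $\omega_1=\omega$ and $\omega_n=1$. For $j<n$, let $v(u)\in\C^j$ consist of the first $j$ entries of column $j+1$ of $u$. Consider the variety of pairs $(\xi,u)\in(\C^j)^*\times N_j$, mapping to $u\in G$, with potential $\xi(v(u))+\psi_{j+1}(u)$. We compute its class in two ways.

First cut according to $v(u)$. Where $v(u)\ne0$, stratify by its first nonzero coordinate and translate the corresponding coordinate of $\xi$. By Remark \ref{r:null} this part contributes zero. Where $v(u)=0$ we have $u\in N_{j+1}$. So the class is $\LL^j\omega_{j+1}$.

Now cut according to $\xi$. The part $\xi=0$ is $\omega_j^0=[N_j,\psi_{j+1}]$. Conjugation by the upper left block $\Gl_j$ preserves $\psi_{j+1}$, and is transitive on the nonzero $\xi$ with good stabilizer. The last coordinate function $\xi$ gives $\omega_j$. Applying $\Av$, we obtain
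\begin{equation}\label{e:step}
\Av(\omega_j)\approx\LL^j\Av(\omega_{j+1})-\Av(\omega_j^0).
\end{equation}
The function $\psi_{j+1}$ depends only on the lower right block of size $n-j$, so
\[
\Av(\omega^0_j)\approx\Av\big(\diag(1,\Gamma_{n-j})\,e_{(j,n-j)}\big).
\]
By induction this is a combination of classes $\Av(e_{(j,\kappa)})$, with $\kappa$ a composition of $n-j$. Since $\Av(\omega_n)=[G]\cdot1$, the lemma follows by iterating \eqref{e:step}.
\end{proof}

\section{The Handle}

\begin{proof}[Proof of Lemma \ref{l:handle}]
We first show that $\omega x\omega y\omega=\omega y\omega x\omega$, with $x$ and $y$ as parameters. Precisely, give the varieties
\[
K=\{u_1xu_2yu_3=\gamma\},\qquad K'=\{u_1yu_2xu_3=\gamma\},\qquad u_i\in N,
\]
the potential $\sum\psi(u_i)$. We claim that they have the same class over $G^3\ni(x,y,\gamma)$.

Let $\iota$ be the reflection of matrices in the antidiagonal. It is an anti-automorphism of $G$ preserving $N$ and $\psi$. Call a monomial matrix $w$ \emph{relevant} if $\psi(v)=\psi(w^{-1}vw)$ for all $v\in N\cap wNw^{-1}$. Test this condition on simple root subgroups. Whenever $w(i+1)>w(i)$, it forces $w(i+1)=w(i)+1$ and equality of the entries in columns $i$ and $i+1$. So a relevant $w$ is block antidiagonal with scalar blocks, and $\iota(w)=w$.

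On each Bruhat cell write $x=u\,w\,u'$, where $u,u'\in N$ and the monomial matrix $w$ are regular functions of $x$. Cut the cell into the part where $w$ is relevant, and parts on each of which the condition fails on a fixed root subgroup. Stratify $G^3$ accordingly.

Suppose $x$ lies in an irrelevant part. Conjugating and rescaling that root subgroup gives one-parameter subgroups $v_s,v'_s$ of $N$, regular in $x$, with
\[
v_sx=xv'_s,\qquad\psi(v_s)-\psi(v'_s)=s .
\]
The action $(u_1,u_2)\mapsto(u_1v_s,\,v_s'^{-1}u_2)$ and Remark \ref{r:null} show that $K$ contributes zero there. The same argument applies when $y$ or $\gamma$ is irrelevant, and to $K'$.

On a relevant part, $\iota(x)=\alpha(x)\,x\,\beta(x)$ with $\alpha=\iota(u')u^{-1}$ and $\beta=u'^{-1}\iota(u)$. Note that $\psi(\alpha)+\psi(\beta)=0$. Suppose $x$, $y$ and $\gamma$ are all relevant. Applying $\iota$ to the equation of $K$ shows that
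\[
(u_1,u_2,u_3)\mapsto\big(\alpha(\gamma)^{-1}\iota(u_3)\alpha(y),\ \ \beta(y)\iota(u_2)\alpha(x),\ \ \beta(x)\iota(u_1)\beta(\gamma)^{-1}\big)
\]
is an isomorphism from $K$ to $K'$ over this stratum. It preserves the potential, so the claim holds.

Since $\psi$ is a homomorphism, we have $\omega\omega\approx\omega$, and the proof of Lemma \ref{l:slide} applies to $\omega$. Sliding four times, and then exchanging $y$ and $x^{-1}$ by the claim, we get
\[
\omega F\approx\omega x\,\omega y\,\omega x^{-1}\omega y^{-1}\omega
=\omega x\,\omega x^{-1}\omega y\,\omega y^{-1}\omega
=\omega\Gamma\omega\Gamma\omega\approx\omega\Gamma^2,
\]
where $x$ and $y$ now range over $G$. The last step holds because $\Gamma$ is equivariant under conjugation, hence central. The same is true of $F$. Applying $\Av$ gives $F\Gamma\approx\Gamma^3$.
\end{proof}

\section{The Conjugacy Classes}

\begin{proof}[Proof of Lemma \ref{l:torus}]
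We may assume $z^n=1$, as otherwise the variety is empty. Let $o$ be the order of $z$. The equation reads $bab^{-1}=z^{-1}a$. It can be solved for $b$ exactly when the invariant factors $f_1\mid\dots\mid f_n$ of $a$ lie in $\C[t^o]$.

Fix their degrees. The quotients $f_j/f_{j-1}$, with $f_0=1$, are then arbitrary monic polynomials in $t^o$ of given degrees with nonzero constant terms. They form a product $Z$ of an affine space and a torus, on which $\det a$ is a monomial up to sign. Let $a_0:Z\to G$ be the rational canonical form.

Compare the map $(a,b)\mapsto a$ on this stratum with the map $G\times Z\to G$, $(y,s)\mapsto ya_0(s)y^{-1}$. They have the same image. Over a scheme-theoretic point $a$ of that image, both fibres are torsors under the centralizer of $a$. Both torsors are trivial, because matrices over a field with equal invariant factors are conjugate over that field. By spreading out and noetherian induction, the two varieties are piecewise isomorphic over $G$. So the stratum has class $[G][Z]\in\mathcal E$.
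\end{proof}

\begin{lem}\label{l:conj}
In $\KK(G)$, every conjugacy class $\mathcal C$ is an $\bA$-linear combination of classes $\Av(te_\mu)$ with $t$ central in $L_\mu$.
\end{lem}
\begin{proof}
We use induction on $\dim\mathcal C$. Give $\mu$ one block for each column of the Jordan partition of each eigenvalue, and let $t$ act on that block by the eigenvalue. Then $G\times^{P_\mu}tU_\mu\to\overline{\mathcal C}$ is a resolution which is an isomorphism over $\mathcal C$ \cite{KP}. Its class is $[P_\mu]^{-1}\Av(te_\mu)$.

Its fibres are products of Spaltenstein varieties, which are paved by affine spaces \cite{BO}. Since centralizers are good, the part over a smaller class $\mathcal C'$ has class $[\mathcal C']$ times a polynomial in $\LL$. The induction hypothesis applies to these parts.
\end{proof}

\section{The Obstruction}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
The variety $M=\MM(\Sl_n)$ is smooth, affine and connected \cite{Mer}. Put $m=\dim M$, and fix a smooth projective compactification $\overline M$ with simple normal crossing boundary. The $\PGl_n$-torsor over $M$ has a class $w\in H^2(M,\boldsymbol\mu_n)$. Let $\beta\in\Br(M)$ be the image of $(n/p)w$, so that $p\beta=0$.

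\medskip\noindent\emph{First step: $\beta\ne0$.} Let $\mathcal N\subset M$ be the unitary locus. It is the moduli space of stable bundles of rank $n$ with a fixed determinant of degree prime to $n$. Topologically, the torsor restricts to the projectivization of a universal bundle at a point of the curve \cite[\S9]{AB}. The group $H^2(\mathcal N,\Z)\cong\Z$ has an ample generator, and the first Chern class of that bundle is prime to $n$ \cite{Ra}. So $w|_{\mathcal N}$ has order $n$.

Suppose $\beta=0$. The Kummer sequence gives an algebraic line bundle $\mathcal L$ on $M$ with $c_1(\mathcal L)\equiv(n/p)w$ modulo $n$. Average $c_1(\mathcal L)$ over $\Delta=\boldsymbol\mu_n^{2g}$. The result lies in $W_2H^2(M,\Q)^\Delta$. This space is zero, because $H^2(M,\Q)^\Delta$ is spanned by one tautological class \cite{Mar}, which has weight $4$ \cite{Sh}. The group $\Delta$ fixes the ample generator of $H^2(\mathcal N,\Z)$. Hence $c_1(\mathcal L)|_{\mathcal N}=0$, which contradicts the order of $w|_{\mathcal N}$.

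\medskip\noindent\emph{Second step: $\beta$ extends to $\overline M$.} Let $\mathcal D$ be the central simple algebra of degree $n$ over $\C(M)$ given by the torsor. Words in the $A_i$ and $B_i$ are elements of $\mathcal D$ of reduced norm $1$. Their reduced traces generate $\C[M]$.

Let $v$ be the valuation of a boundary divisor. Since $M$ is affine, one of these traces has a pole at $v$. In a division algebra over a complete discretely valued field, elements of reduced norm $1$ have integral traces. So the completion of $\mathcal D$ at $v$ is not a division algebra, and its index divides $n/p$. Thus $\beta$ vanishes over the completion and has no residue at $v$. By purity, $\beta$ comes from a nonzero element of $\Br(\overline M)[p]$.

\medskip\noindent\emph{Third step: Betti numbers.} The boundary does not contribute to the coefficient of $x^my^{m-2}$ in $E(x,y;M)$. Since $E(x,y;M)$ is a polynomial in $xy$, we get $h^{0,2}(\overline M)=h^{m,m-2}(\overline M)=0$. So $\dim H^2(\overline M,\Q)$ is the Picard number. The Kummer sequence now gives
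\[
\dim H^2(\overline M,\F_p)=\dim\operatorname{Pic}(\overline M)/p+\dim\Br(\overline M)[p]>\dim H^2(\overline M,\Q).
\]
By Poincar\'e duality, the coefficient of $u^{2m-2}$ in $P_k(u;M)$ is $\dim H^2(\overline M,k)$ minus the number of boundary divisors. Therefore
\[
P_{\F_p}(u;M)\ne P_\Q(u;M)=E_n(u^2).
\]
Finally, $P_{\F_p}$ is defined on $K_0(\Chow(\Z))$, extends to a homomorphism $\KK\to\Q(u)$, and sends $\LL$ to $u^2$. So \eqref{e:main} fails in both rings.
\end{proof}

\end{document}
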